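\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\dam}{dam}
\newcommand{\V}{\mathcal{V}}
\newcommand{\word}[1]{\texttt{#1}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}

\title{On Multicolouring Hexagonal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A hexagonal graph is a finite induced subgraph of the triangular lattice. Suppose each vertex demands a number of colours, adjacent vertices must receive disjoint sets, and $\omega$ is the largest total demand of a clique. McDiarmid and Reed showed that $\frac43\omega+O(1)$ colours suffice, and conjectured that $\frac43$ can be replaced by $\frac98$. For triangle-free hexagonal graphs, Havet obtained the ratio $\frac76$. We prove the conjecture for triangle-free hexagonal graphs, with an absolute additive constant. This follows from the existence of one integer $k$ such that all these graphs are $(9k,4k)$-colourable. For arbitrary hexagonal graphs, we lower the ratio from $\frac43$ to $\frac54$.
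\end{abstract}
\maketitle

\section{Introduction}

Multicolouring of the triangular lattice arose as a model of channel assignment in cellular networks. A \emph{demand} on a graph $G$ is a function $p$ from $V(G)$ to the nonnegative integers. A \emph{multicolouring} of $(G,p)$ gives each vertex $v$ a set of $p(v)$ colours, with disjoint sets on adjacent vertices. We write $\chi(G,p)$ for the least number of colours in a multicolouring, and $\omega(G,p)$ for the largest total demand of a clique. The graph is \emph{$(a,b)$-colourable} if $a$ colours suffice for the constant demand $b$. A \emph{hexagonal graph} is a finite induced subgraph of the triangular lattice.

McDiarmid and Reed~\cite{MR} proved that $\chi(G,p)\le(4\omega(G,p)+1)/3$ for hexagonal graphs, and Narayanan and Shende~\cite{NS} obtained the same ratio. The nine neighbours of a lattice triangle induce a $9$-cycle, so no ratio below $9/8$ is possible.

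\begin{conjecture}[McDiarmid--Reed~\cite{MR}]\label{conj:mr}
There is a constant $c$ such that $\chi(G,p)\le\frac98\omega(G,p)+c$ for every hexagonal graph $G$ and every demand $p$.
\end{conjecture}

Most work on the conjecture concerns triangle-free graphs, and it is often stated for these alone, as in~\cite{SSZ}. Havet~\cite{H} proved that triangle-free hexagonal graphs are $(7,3)$-colourable, which gives the ratio $7/6$. Shorter routes to this ratio were found by Sudeep and Vishwanathan~\cite{SV} and by Sau, \v{S}parl and \v{Z}erovnik~\cite{SSZ}. Aubry, Godin and Togni~\cite{AGT} studied the list version. Recently Godin and Togni~\cite{GT} gave computational evidence for a stronger form of the triangle-free case, namely $(9,4)$-colourability.

Our main result proves Conjecture~\ref{conj:mr} for triangle-free graphs.

\begin{theorem}\label{thm:main}
There is a positive integer $k$ such that every triangle-free hexagonal graph $G$ is $(9k,4k)$-colourable. Consequently $\chi(G,p)\le\frac98\omega(G,p)+14k$ for every demand $p$.
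\end{theorem}

The integer $k$ is very large, and we do not obtain $(9,4)$-colourability. When triangles are allowed we do not reach $9/8$, but we give what appears to be the first ratio below $4/3$.

\begin{theorem}\label{thm:main2}
Every hexagonal graph $G$ with demand $p$ satisfies $\chi(G,p)\le10\lceil\omega(G,p)/8\rceil$.
\end{theorem}

One step in the proof of Theorem~\ref{thm:main} resembles the strategy used by Meng, Puleo and Zhu~\cite{MPZ} for $(4,2)$-choosability. They colour the branch vertices first, and measure the effect on each remaining path by one number, the \emph{damage}. Damage adds up over the colours, and the colouring extends if no path suffers more than it can afford. Lemma~\ref{lem:damage} has a similar form, and we use their term.

Several ideas are borrowed. Colouring by way of induced bipartite subgraphs appears in~\cite{SV}; see also~\cite{GM}. The first step in the proof of Theorem~\ref{thm:main2} is the borrowing scheme of~\cite{MR}, with smaller palettes. The Four Colour Theorem was applied to triangle-free hexagonal graphs in~\cite{SSZ}.

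Here is the plan of the paper. In Section~\ref{sec:damage} we define damage and give each path a budget. Section~\ref{sec:lemmas} contains some local estimates, which we use in Section~\ref{sec:cycles} to show that every odd cycle has budget at least $9$. In Section~\ref{sec:reference} we use the cases of equality to construct a reference colouring. In Section~\ref{sec:free} we modify it inside regions of bounded size and prove Theorem~\ref{thm:main}.

Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:main2}, and needs only the first paragraph of Section~\ref{sec:damage}. We end with a conjecture in Section~\ref{sec:conj}.

\section{Segments and Damage}\label{sec:damage}

Let $T$ be the triangular lattice generated by unit vectors $e_1,e_2,e_3$ with sum zero, and direct its edges from $v$ to $v+e_i$. Each lattice point has a \emph{class} in $\mathbb Z_3$, which increases by $1$ along every directed edge. A \emph{hexagon} is the $6$-cycle formed by the neighbours of a lattice point.

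Colourings of the blocks of a graph can be combined by permuting colours. So, until the proof of Theorem~\ref{thm:main}, we let $G$ be a $2$-connected triangle-free hexagonal graph, drawn in $T$. For a function $y$ on $E(G)$ and a subgraph or face $Q$, we write $y(Q)$ for the sum of $y$ over the edges of $Q$. We identify sets of edges with their indicator functions.

\begin{definition}
Two edges of $G$ at a vertex meet at $120^\circ$ or $180^\circ$. A vertex with two opposite edges is \emph{straight}, and has degree $2$. The other vertices are \emph{corners}. A \emph{segment} is a path between corners whose internal vertices are straight. It is \emph{short} if it is a single edge, and \emph{long} otherwise. A corner is
\begin{itemize}
\item an \emph{elbow} if it has degree $2$ and meets two short edges;
\item a \emph{fork} if it meets three short edges;
\item a \emph{port} if it meets two short edges and one long segment.
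\end{itemize}
\end{definition}

Let $e=vu$ be a short edge at a port $v$. Two edges of $T$ at $u$ make an angle of $120^\circ$ with $e$. Let $e^*$ be the one lying on the same side of $e$ as the long segment at $v$. Put
\[
\lambda(v,e)=\begin{cases}
0&\text{if $e^*$ lies in a long segment of $G$,}\\
1/2&\text{if $u$ is an elbow,}\\
1/6&\text{if $u$ is a fork and $e^*$ leads to an elbow,}\\
1/3&\text{otherwise.}
\end{cases}
\]
If $v$ is not a port, put $\lambda(v,e)=0$.

\begin{definition}
Each vertex $v$ divides one unit among its edges as follows.
\begin{itemize}
\item A port with short edges $e,e'$ gives $\lambda(v,e')$ to $e$, gives $\lambda(v,e)$ to $e'$, and gives the rest to its third edge.
\item A corner with two long segments and one short edge gives everything to the short edge.
\item Every other vertex divides its unit equally.
\end{itemize}
The \emph{budget} $w(e)$ is the total received by $e$. It is a nonnegative multiple of $1/6$. An edge is \emph{positive} if $w(e)>0$.
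\end{definition}

\begin{definition}
Let $\phi$ be a $2$-colouring of the corners, not necessarily proper. Its \emph{damage} $\dam_P(\phi)$ to a segment $P$ is $0$ if the colours of the ends of $P$ extend to a proper $2$-colouring of $P$, and is $1$ otherwise.
\end{definition}

\begin{lemma}\label{lem:damage}
Let $n$ be divisible by $54$, and let $\phi_1,\dots,\phi_n$ be $2$-colourings of the corners. If $\sum_i\dam_P(\phi_i)\le n\,w(P)/9$ for every segment $P$, then $G$ is $(2n,8n/9)$-colourable.
\end{lemma}
\begin{proof}
For each $P$, assign every index $i$ with $\dam_P(\phi_i)=1$ to a vertex of $P$. We can do this so that a vertex contributing $s$ to $w(P)$ receives at most $ns/9$ indices, since these bounds are integers. Each vertex then receives at most $n/9$ indices in all.

Delete the vertices that received $i$. What remains of $\phi_i$ extends to a proper $2$-colouring of what remains of $G$. Over all $i$ we obtain $2n$ independent sets, and each vertex lies in at least $8n/9$ of them.
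\end{proof}

A \emph{cover} is the set of monochromatic edges of some $2$-colouring of $V(G)$. It meets a cycle in an odd number of edges exactly when the cycle is odd. Write $\delta(S)$ for the set of edges with exactly one end in $S$. We find covers using the following special case of Guenin's theorem~\cite{G,S}. It also follows, by planar duality, from the work of Edmonds and Johnson~\cite{EJ}.

\begin{theorem}\label{thm:planar}
Let $H$ be a planar multigraph and let $\Sigma\subseteq E(H)$. Suppose that $y\ge0$, and that $y(C)\ge1$ for every cycle $C$ with an odd number of edges in $\Sigma$. Then $y$ dominates, edge by edge, a convex combination of sets of the form $\Sigma\mathbin\triangle\delta(S)$.
\end{theorem}

\section{Technical Lemmas}\label{sec:lemmas}

Theorem~\ref{thm:planar} calls for lower bounds on the budgets of cycles. We first estimate the budgets of their pieces.

\begin{lemma}\label{lem:six}
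Every path with six edges contains a positive edge.
\end{lemma}
\begin{proof}
An edge of budget $0$ is short and joins two ports. If a path consists of such edges, then both values of $\lambda$ vanish at each internal vertex. So the long segments at its internal vertices all lie on one side, and the path always turns the same way. After six edges it would close up.
\end{proof}

\begin{lemma}\label{lem:hexagon}
If $ab$ is an edge of a hexagon $H\subseteq G$, then $w(ab)\le w(H-ab)$. Equality holds only if $H$ consists of ports and $w(H)=0$.
\end{lemma}
\begin{proof}
Let $a'$ be the other neighbour of $a$ on $H$. If $a$ is not a port, it gives equal amounts to $ab$ and $aa'$, and $a'$ gives a positive amount to $H$. If $a$ is a port, it gives $\lambda(a,aa')$ to $ab$. This is $0$ when $a'$ is a port. Otherwise it is at most $1/2$, while $a'$ gives at least $2/3$ to $H$.

The same holds at $b$, which proves the inequality. Equality forces all six vertices to be ports, and then all their values of $\lambda$ vanish.
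\end{proof}

Call a cycle \emph{reduced} if it does not contain five edges of a hexagon. For the rest of this section, $C$ is a reduced odd cycle, traversed anticlockwise.

\begin{definition}
A \emph{run} is a subpath $v_0\dots v_s$ of $C$, with $s\ge0$, lying between two consecutive long segments. Its \emph{word} records \word{L} or \word{R} for each $v_i$, according as $C$ turns left or right there. Its \emph{turning} $\tau$ is the number of letters \word{L} minus the number of letters \word{R}. Its \emph{gain} $\gamma$ is the total amount that $v_0,\dots,v_s$ give to edges of $C$.
\end{definition}

We may read a word from either end, without changing its letters. As $C$ is reduced, no four consecutive letters are equal.

\begin{observation}\label{obs:flank}
Let $a$ and $b$ be the vertices of $C$ just before and just after a string \word{LLL}. These five vertices lie on a hexagon. If its sixth vertex is in $G$, then it is a corner joined to both $a$ and $b$, which have degree $3$. Otherwise $a$ and $b$ both have degree $2$. In particular, if a word begins with \word{LLL}, then the next vertex of $C$ has degree $2$.
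\end{observation}

\begin{observation}\label{obs:closed}
The cyclic words $(\word{LLLR})^3$ and $(\word{LLLRLLR})^2$ describe cycles of $T$, of lengths $n=12$ and $n=14$. The word of a run cannot contain $n-1$ consecutive letters of either, since $C$ would then be that even cycle. Nor can it begin with $n-2$ consecutive letters of either, since the straight vertex before the run would then have two edges at $120^\circ$.
\end{observation}

\begin{lemma}\label{lem:run}
Every run satisfies $\gamma\ge\min\{6,2\lfloor\tau/2\rfloor\}$. If equality holds, then either
\begin{enumerate}[(a)]
\item the run is a single left turn, at a corner with two long segments and one short edge, or
\item all its right turns are at vertices of degree $2$, and its word, read from a suitable end, is one of
\begin{gather*}
\word{LL},\quad\word{LLL},\quad\word{LLLR},\quad\word{LLLRLL},\\
\word{LLLRLLL},\quad\word{LLLRLLLR},\quad\word{LLLRLLRLLL}.
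\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
The case $s=0$ is immediate. If $s\ge1$, then $v_0$ gives $1-\lambda(v_0,v_0v_1)>0$ to $C$, which settles $\tau\le1$. For the word \word{LL}, both values of $\lambda$ on $v_0v_1$ vanish, so $\gamma=2$. Hence assume $s\ge2$ and $\tau\ge2$.

\emph{Values of edges.} Call the first and last edges of the run \emph{outer}, and the others \emph{inner}. An internal vertex $v$ of the run, with run edges $e$ and $e'$, gives $h(v,e)+h(v,e')$ to $C$. Here $h(v,e)$ is $1/2$ for an elbow, $1/3$ for a fork, and $\lambda(v,e)$ for a port.

Give an inner edge $e=uv$ the value $h(u,e)+h(v,e)$. Give an outer edge $e=uv$, where $v$ is an end of the run, the value $h(u,e)-\lambda(v,e)$. Then $\gamma-2$ is the sum of the values. Outer edges have nonnegative values; note that $\lambda(u,e)=\lambda(v,e)$ when $u$ and $v$ are both ports. The values of inner edges are as follows.
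\[
\begin{array}{c|ccc}
&\text{elbow}&\text{fork}&\text{port}\\\hline
\text{elbow}&1&5/6&1\\
\text{fork}&&2/3&2/3\text{ or }1/2\\
\text{port}&&&2/3\text{ or }0
\end{array}
\]

A \emph{switch} is an inner edge whose ends have different letters. A switch never has value $0$. If a switch $e$ has value $1/2$, then $C$ continues from its fork along $e^*$ to an elbow, so $e^*$ is inner and has value $5/6$. In that case move $1/6$ from $e^*$ to $e$. No edge gives twice. Now every switch, and every inner edge at an elbow, has value at least $2/3$. Every inner edge not joining two ports has value at least $1/2$.

\emph{Bends and links.} A \emph{bend} is a maximal string of letters \word{L} of length $2$ or $3$. Let $m$ be the number of bends. A \emph{link} is the string between two consecutive bends, and its edges are the edges of $C$ that meet its vertices. The first and last edges of a link are switches. Counting $2/3$ for each of them gives
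\[
\gamma\ge2+\tfrac43(m-1).
\]
We call the difference between the two sides the \emph{surplus}. By Observation~\ref{obs:flank}, a vertex of a link that is next to a bend \word{LLL} is not a port. Hence:
\begin{quote}
$(*)$ If a link next to a bend \word{LLL} has more than one letter, then it has an edge of positive value other than its first and last.
\end{quote}

Each bend has turning at most $3$, and each link has turning at most $-1$. The strings before the first bend and after the last have turning at most $0$. So $\tau\le2m+1$. The \emph{loss} of each of these parts is the amount by which it falls short of its bound, and the losses sum to $2m+1-\tau$. Call an end of the run \emph{full} if the word read from that end begins with $(\word{LR})^j\word{LLL}$ for some $j\ge0$. At an end that is not full, the nearest bend and the string before it have total loss at least $1$.

We claim that if $m\ge2$, then a full end provides surplus at least $2/3$. For $j\ge1$, the edge entering the first bend is an uncounted switch, and for $j\ge2$ there are more.

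For $j=0$, the vertex $v_3$ is an elbow. Since $v_1v_2$ is not a switch, $v_2v_3$ has value at least $5/6$. If the first link has more than one letter, then $v_3v_4$ is uncounted, and we obtain more than $2/3$. Otherwise each of $v_2v_3$ and $v_3v_4$ has value $1$, or value $5/6$ if it ends in a fork. In the latter case we take the missing $1/6$ from the other run edge at the fork. If that edge is inner, its value is at least $1/2$. If it is outer, its value is at least $1/3-1/6$, by the third case in the definition of $\lambda$. This proves the claim.

When $m\ge3$, the surpluses from two full ends add. Indeed, the only edge they can share is an inner edge from which each takes $1/6$.

\emph{Case 1: $\tau\in\{2,3\}$.} We have $\gamma\ge2$. At equality there is no switch, so the word is \word{LLL} or \word{LLLR}. Observation~\ref{obs:flank} gives (b).

\emph{Case 2: $\tau\in\{4,5\}$.} If $m\ge3$, then $\gamma>4$. If $m=2$, the total loss is at most $1$, so some end is full and $\gamma\ge4$. At equality the link is a single letter, $j\le1$, and no switch follows the second bend. Thus the word is $(\word{LR})^j\word{LLLR}$ followed by \word{LL}, \word{LLL} or \word{LLLR}. If $j=0$, then Observation~\ref{obs:flank} gives (b).

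Suppose $j=1$. If $v_1$ and $v_5$ have degree $2$, then $v_4v_5$ has value at least $5/6$, so $\gamma>4$. Otherwise they have a common third neighbour $z$. Observations~\ref{obs:flank} and~\ref{obs:closed} then exclude the endings \word{LLL} and \word{LLLR}, so the word is \word{LRLLLRLL}. Now $z,v_5,v_6,v_7$ and the straight vertex after $v_7$ lie on a hexagon, whose sixth vertex is therefore not in $G$. Hence $z$ is an elbow. As $v_1$ is a fork, $\lambda(v_0,v_0v_1)\le1/6$. So $v_0v_1$ has positive value, and again $\gamma>4$.

\emph{Case 3: $\tau\ge6$.} If $m\ge5$, then $\gamma>6$.

Let $m=4$, so that $\gamma\ge6$, and suppose that equality holds. Then neither end is full, and there is no uncounted switch. The total loss is at most $3$, so at most one of the two middle bends is \word{LL}. If neither is, then by $(*)$ the word contains \word{LRLLLRLLLRL}. If one is, then every link is a single letter and each end has loss exactly $1$. Read from a suitable end, the word then begins with \word{LLRLLLRLLRLL} or with \word{RLLLRLLLRLL}. Each possibility contradicts Observation~\ref{obs:closed}.

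Finally let $m=3$. The total loss is at most $1$, so some end is full. Suppose first that the middle bend and the links have no loss. If both links are single letters, then the word begins with \word{LLLRLLLRLL} or contains \word{LRLLLRLLLRL}, contrary to Observation~\ref{obs:closed}. So some link has two uncounted switches. The full end supplies a further switch, or the value $5/6$ on $v_2v_3$, and hence $\gamma>6$.

Otherwise both ends are full, and $\gamma\ge2+\frac83+\frac43=6$. At equality both links are single letters, and the word is $(\word{LR})^j\word{LLLRLLRLLL}(\word{RL})^{j'}$ with $j,j'\le1$. Observation~\ref{obs:closed} forces $j=j'=0$, and Observation~\ref{obs:flank} gives (b).
\end{proof}

\section{Budgets of Odd Cycles}\label{sec:cycles}

Call an odd cycle \emph{tight} if its budget is $9$. A \emph{tight face} is a bounded face whose boundary is a tight cycle.

\begin{lemma}\label{lem:nine}
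Every odd cycle has budget at least $9$. Every tight cycle has the same positive edges as some tight face. Every run of a tight face is as in Lemma~\ref{lem:run}(a) or (b).
\end{lemma}
\begin{proof}
First let $C$ be a reduced odd cycle. Each corner is a source or a sink, so the segments of $C$ are alternately forward and backward. Let $\sigma_+$ and $\sigma_-$ count the straight vertices on segments of the two kinds, named so that $\sigma_+\ge\sigma_-$. Then $\sigma_+-\sigma_-$ is the difference between the numbers of edges of the two kinds. This difference is odd, and the classes show that it is divisible by $3$. So $\sigma_+\ge\sigma_-+3$.

A run has odd turning exactly when it joins long segments of different kinds. Thus at most $2\sigma_-$ runs have odd turning. The turnings sum to $6$, and $w(C)=\sigma_++\sigma_-+\sum\gamma$. If every run has $\tau<6$, then Lemma~\ref{lem:run} gives
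\[
w(C)\ge\sigma_++\sigma_-+6-2\sigma_-\ge9.
\]
If some run has $\tau\ge6$, then $w(C)\ge3+6$. Equality here forces $\sigma_-=0$. It also forces this run to be the only one, since a run with gain $0$ has odd turning.

So if $C$ is tight, then all its runs attain equality in Lemma~\ref{lem:run}. All its right turns are then at vertices of degree $2$. No edge enters its interior, and so $C$ bounds a tight face.

If an odd cycle contains five edges of a hexagon, replace them by the sixth, and repeat until the cycle is reduced. By Lemma~\ref{lem:hexagon}, the budget never increases. If the original cycle was tight, then every hexagon used consists of ports and has budget $0$. This proves the first two statements. The boundary of a tight face cannot contain five edges of such a hexagon, because the long segments at the ports would enter the face. So it is reduced, which proves the third.
\end{proof}

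By Theorem~\ref{thm:planar} and Lemma~\ref{lem:damage}, it follows that $G$ is $(9k,4k)$-colourable for some $k$ depending on $G$. The next two sections remove this dependence. The difficulty is that tight cycles leave no room for rounding errors.

\section{A Reference Cover}\label{sec:reference}

Put $x=w/9$. Let $\V$ be the space of real functions on $E(G)$ that vanish on edges of budget $0$ and sum to zero round every tight face. By Lemma~\ref{lem:nine}, they sum to zero round every tight cycle. We seek a cover that differs from $x$ by a sum of small local members of $\V$.

\begin{definition}
Two faces are \emph{adjacent} if they share a positive edge. A tight face is \emph{rigid} if all adjacent faces are tight and none of its vertices meets three positive edges. A face has \emph{level $i$} if every face at most $i$ adjacency steps from it is rigid. A face is \emph{standard} if its corners are ports and its boundary alternates between three short edges of budget $0$ and three segments of length $2$ and budget $3$.
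\end{definition}

\begin{lemma}\label{lem:standard}
Every face of level $1$ is standard.
\end{lemma}
\begin{proof}
Let $f$ be rigid. It contains no fork, and no corner with two long segments and one short edge, since these meet three positive edges.

Suppose that a run of $f$ begins with \word{LLL}, at $v_0,v_1,v_2$. Either $v_1$ is an elbow, or it is a port with $\lambda(v_1,v_1v_0)=1/3$. In both cases $v_1v_2$ is positive. The next edge of $f$ is also positive, as it leads to a vertex of degree $2$. A third edge at $v_2$ would either lie in a long segment or receive $\lambda(v_2,v_2v_1)>0$. Hence $v_2$ has degree $2$.

Consider the tight face on the other side of $v_1v_2$. If $v_1$ is an elbow, one of its words contains \word{RR}. If $v_1$ is a port, one of its words begins with \word{LR}. Both contradict Lemma~\ref{lem:nine}.

So every run of a rigid face has word \word{LL}. There are three runs, and hence three straight vertices. If $f$ has level $1$, then the adjacent faces also have this shape. They have no right turns, so the corners of $f$ have degree $3$ and are ports. Each short edge at one of these ports is a run \word{LL} of $f$ or of an adjacent face. So all their values of $\lambda$ vanish, and $f$ is standard.
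\end{proof}

From now on, distances are measured in $T$.

\begin{lemma}\label{lem:reference}
There is an absolute constant $K$, an integer, for which the following holds. There are a cover $M_0$ and functions $Z_q\in\V$, for $q\in T$, such that
\[
x-M_0=\sum_q Z_q .
\]
Each $Z_q$ is supported within distance $K$ of $q$, and its values are multiples of $1/108$ of absolute value at most $K$.
\end{lemma}
\begin{proof}
A \emph{hub} is a hexagon each of whose edges lies on a standard face. Distinct hubs are disjoint. The six long segments at a hub are its \emph{spokes}, and they are directed alternately inwards and outwards. If a spoke is directed from one hub to another, then their centres differ by some $4e_i$, so the class of the centre increases by $1$.

Say that every hub has depth $0$, and that a hub has depth $i+1$ if all its spokes end at hubs of depth $i$. A hub of depth $4$ is \emph{deep}. Each short edge of a face of level $4$ lies on a hub. To see this, cross the long segment at either end of the edge, continue round for three steps, and apply Lemma~\ref{lem:standard}. By induction, the three hubs of a face of level $4+3i$ have depth $i$.

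\emph{Choosing $M_0$.} Put $\pi=-3$ on the vertices of deep hubs with centre of class $1$, put $\pi=3$ on those with centre of class $2$, and put $\pi=0$ on all other corners. For each segment directed from $a$ to $b$, add $\pi(b)-\pi(a)$ to its budget, spread evenly over its edges. Call the result $w'$. Only spokes of deep hubs change, and $w'\ge0$. The change due to one hub belongs to $\V$.

We claim that $w'(C)\ge9$ for every odd cycle $C$. This is clear if $C$ meets no deep hub.

Suppose that all long segments of $C$ are spokes. Add up their values of $w'$, with signs according to their direction on $C$. Since $\pi$ is constant along short edges, its terms cancel. With $\sigma_\pm$ as in the proof of Lemma~\ref{lem:nine}, the sum is $\pm3(\sigma_+-\sigma_-)$, whose absolute value is at least $9$.

In the remaining case, choose a long segment of $C$ that is not a spoke, and consider the last deep hub that $C$ visits before it. From there $C$ passes through hubs of depths $3,2,1,0$, none of them deep. The three spokes between these hubs are unchanged, and contribute $9$. This proves the claim.

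By Theorem~\ref{thm:planar} with $\Sigma=E(G)$, the function $x'=w'/9$ dominates a convex combination of covers. Let $M_0$ be one with positive coefficient. It avoids the edges with $w'=0$, and meets each tight face exactly once. So $x'-M_0\in\V$.

\emph{Decomposing $x-M_0$.} The function $x-x'$ is a sum of local members of $\V$, one for each deep hub.

A face of level $16$ has three deep hubs, with centres of different classes. Its spokes have $w'$-values $0,0,9$, so $x'-M_0$ sums to zero on each spoke. The restriction of $x'-M_0$ to such a spoke therefore lies in $\V$. Subtracting these restrictions leaves a function $y\in\V$ that vanishes on all faces of level $16$.

Let $f$ be a tight face not of level $16$. We construct a function $u_f$, supported on positive edges, that sums to $1$ round $f$ and to $0$ round every other tight face.
\begin{itemize}
\item If $f$ shares a positive edge $e$ with a face that is not tight, let $u_f=\mathbf 1_e$.
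\item Otherwise, if $f$ is not rigid, take a vertex of $f$ with three positive edges. Put $1/2$ on its two edges in $f$, and $-1/2$ on the third.
\item If $f$ is rigid, cross a positive edge $e$ to a face $f'$ that is nearer to the non-rigid faces, and let $u_f=\mathbf 1_e-u_{f'}$.
\end{itemize}
The recursion takes at most $16$ steps, and tight faces have bounded length by Lemma~\ref{lem:six}. So $u_f$ is half-integral, bounded, and supported at bounded distance from $f$. Since $y(f)=0$ for every tight face,
\[
y=\sum_{e:\,y(e)\ne0}y(e)\Bigl(\mathbf 1_e-\sum_{\text{tight }f\ni e}u_f\Bigr),
\]
and every summand lies in $\V$.

Assign each local term found above to the centre of its hub, or to a vertex of its spoke or edge. Let $Z_q$ be the sum of the terms assigned to $q$.
\end{proof}

\section{Triangle-Free Hexagonal Graphs}\label{sec:free}

Fix $M_0$ and the functions $Z_q$ from Lemma~\ref{lem:reference}, and put $\ell=648$. We shall use the following facts.
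\begin{itemize}
\item Positive edges, which include all edges of $M_0$, have $x(e)\ge1/54$.
\item Every path $P$ with $\ell$ edges has $x(P)\ge2$, by Lemma~\ref{lem:six}.
\item A tight cycle has $M_0(C)=1$. Every other odd cycle has $x(C)\ge55/54$.
\end{itemize}

\begin{definition}
Let $D$ be a ball or a rhombus in $T$. A \emph{$D$-cover} is a cover $M_0\mathbin\triangle\delta(S)$ with $S\subseteq D\cap V(G)$. A \emph{test} for $D$ is a cycle, or a path with both ends outside $D$, that contains an odd number of edges of $M_0$.
\end{definition}

Every $D$-cover meets every test. Identifying all vertices outside $D$ leaves a planar multigraph, so Theorem~\ref{thm:planar} with $\Sigma=M_0$ gives the following converse.

\begin{observation}\label{obs:test}
If $y\ge0$ and $y(Q)\ge1$ for every test $Q$ for $D$, then $y$ dominates a convex combination of $D$-covers.
\end{observation}

We choose a small rational $\varepsilon>0$, then a large integer $\rho$, and then a large integer $L$, all independently of $G$. The constants in $O(\cdot)$ are absolute. For $\psi\colon T\to[0,1]$, put $y_\psi=M_0+\sum_q\psi(q)Z_q$. If an edge $e$ lies within distance $\ell$ of a vertex $v$, then
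\begin{equation}\label{eq:local}
y_\psi(e)=(1-\psi(v))M_0(e)+\psi(v)x(e)+O\Bigl(\max_{|q-v|\le\ell+K}|\psi(q)-\psi(v)|\Bigr).
\end{equation}
Let $\varphi(q)=(1-\varepsilon)^{|q|}$ and $\Phi=\sum_{|q|\le\rho}\varphi(q)$. For $a\in T$, put
\[
Y_a=\sum_{|q-a|\le\rho}\varphi(q-a)Z_q,
\qquad\text{so that}\qquad
\sum_aY_a=\Phi\,(x-M_0).
\]
Let $d=\rho+K+\ell+2$, and let $D_a$ be the ball of radius $d-1$ about $a$.

\begin{lemma}\label{lem:ball}
We can write $Y_a=U_a+R_a$, where $U_a,R_a\in\V$ are supported within distance $d$ of $a$, so that:
\begin{enumerate}[(i)]
\item $M_0+U_a$ dominates a convex combination of $D_a$-covers;
\item $\sum_a|R_a(e)|\le\varepsilon$ for every edge $e$;
\item all values are rational, with a common denominator independent of $G$ and $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\psi(q)=\varphi(q-a)$. The error in~\eqref{eq:local} is then $O(\varepsilon\psi(v))$. It follows that $y_\psi\ge0$ on positive edges, and $y_\psi$ vanishes on the others.

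A path with $\ell$ edges that meets $M_0$ has $y_\psi$-value at least
\[
(1-\psi(v))+2\psi(v)-O(\varepsilon\psi(v))\ge1,
\]
where $v$ is any of its vertices. So longer paths and cycles that meet $M_0$ also have value at least $1$. A tight cycle has value exactly $1$. Any other odd cycle with at most $\ell$ edges has value at least $1+\psi(v)/54-O(\varepsilon\psi(v))\ge1$.

The sum of $|y_\psi-M_0-Y_a|$ over all edges is at most a rational number $\eta$, which is independent of $G$ and decreases exponentially in $\rho$. Obtain $y$ from $M_0+Y_a$ by adding $\eta$ to every edge inside $D_a$. Then $y\ge0$.

Let $Q$ be a test for $D_a$. If $Q$ avoids the support of $Y_a$, then $y(Q)\ge M_0(Q)\ge1$. Otherwise $Q$ is an odd cycle or a path with more than $\ell$ edges, and $y(Q)\ge y_\psi(Q)\ge1$. By Observation~\ref{obs:test}, there are a random $D_a$-cover $M$ and a function $s\ge0$ with $y=\mathbb E[M]+s$.

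An edge of budget $0$ has $y(e)\le\eta$. A tight face has $y(f)\le1+\ell\eta$, while $M(f)\ge1$ always. So $s=O(\eta)$ on edges of budget $0$ and on edges of tight faces. Only $O(\rho^2)$ edges and faces meet $D_a$, so the event $M-M_0\in\V$ has probability $1-O(\rho^2\eta)$. Let $s'$ be obtained from $s$ by setting it to zero on edges of budget $0$ and on edges of tight faces, and put
\[
U_a=\mathbb E[\,M\mid M-M_0\in\V\,]+s'-M_0,\qquad R_a=Y_a-U_a.
\]
These functions lie in $\V$, have the required support, and satisfy (i). Each value of $R_a$ is $O(\rho^2\eta)$. So the sum in (ii) is $O(\rho^4\eta)$, which is at most $\varepsilon$ for large $\rho$.

The construction uses only rational data within a bounded distance of $a$. Up to translation there are finitely many possibilities for these data. Fixing a rational distribution of $M$ for each of them gives (iii).
\end{proof}

We now add up these functions over a large rhombus, keeping the errors $R_a$ away from its boundary. Let $B$ be a rhombus of $L\times L$ lattice points. Let $B'$ and $B''$ consist of the points whose balls of radius $2d$ and $4d$, respectively, lie in $B$. Take $L$ so large that $L^2/|B''|\le1+\varepsilon$, and put
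\[
y_B=M_0+\frac1\Phi\Bigl(\frac{L^2}{|B'|}\sum_{a\in B'}U_a+\frac{L^2}{|B''|}\sum_{a\in B''}R_a\Bigr).
\]

\begin{lemma}\label{lem:rhombus}
There is an absolute constant $N$ such that $y_B$ dominates the average of $N$ $B$-covers.
\end{lemma}
\begin{proof}
Let $\psi(q)=\Phi^{-1}\sum\varphi(q-a)$, where the sum is over $a\in B'$ with $|q-a|\le\rho$. For large $\rho$, the values of $\psi$ at adjacent points differ by $O(\varepsilon)$. Also $y_B=y_\psi+O(\varepsilon)$ on each edge, by Lemma~\ref{lem:ball}(ii). So, for $e$ within distance $\ell$ of $v$,
\begin{equation}\label{eq:block}
y_B(e)=(1-\psi(v))M_0(e)+\psi(v)x(e)+O(\varepsilon).
\end{equation}

Call an edge \emph{central} if $R_a$ is nonzero on it for some $a\in B''$. A central edge is positive, and $\psi=1$ at its ends. By~\eqref{eq:block}, $y_B$ is positive on central edges and on $M_0$. On all other edges it is nonnegative, because each $U_a$ is. Now let $Q$ be a test for $B$.

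Suppose that $Q$ contains a central edge, or an edge of $M_0$ with an end where $\psi>1/2$. Such an edge is more than $\ell$ away from the outside of $B$. If $Q$ has more than $\ell$ edges, then by~\eqref{eq:block} a subpath with $\ell$ edges through this edge has value at least $3/2-O(\varepsilon)$. Otherwise $Q$ is a cycle. If it is tight, then $y_B(Q)=1$, since $y_B-M_0\in\V$. If not, then $y_B(Q)\ge1+1/108-O(\varepsilon)$.

Suppose that $Q$ contains no such edge. If $M_0(Q)\ge3$, then $Q$ has three edges of value at least $1/2-O(\varepsilon)$. If $M_0(Q)=1$, note that $Q$ is a test for $D_a$ whenever $a\in B'$. So $U_a(Q)\ge0$ by Lemma~\ref{lem:ball}(i), and $y_B(Q)\ge1$.

Thus Observation~\ref{obs:test} applies. By Lemma~\ref{lem:ball}(iii), only finitely many rational linear systems arise for the coefficients of the convex combination. Take a rational solution of each, and let $N$ be a common denominator.
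\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $54$ divides $N$. Tile $T$ periodically by translates of a rhombus with $L\times L$ points. For each tile $B$, let $M_0\mathbin\triangle\delta(S_{B,i})$, for $1\le i\le N$, be the covers from Lemma~\ref{lem:rhombus}. Consider the $N$ covers $M_0\mathbin\triangle\delta(\bigcup_BS_{B,i})$.

Inside a tile $B$, these agree with the $B$-covers. An edge between two tiles that is not in $M_0$ has $y_B=0$ for both tiles, so it lies in none of them. Hence their average is at most $M_0+\sum_B(y_B-M_0)$.

Do this for all $L^2$ translates of the tiling. A given point lies in a set $B'$ for exactly $|B'|$ translates, and in a set $B''$ for exactly $|B''|$ translates. We obtain $n=NL^2$ covers whose average is at most
\[
M_0+\frac1\Phi\sum_a(U_a+R_a)=x.
\]
A $2$-colouring damages a segment only if the segment has a monochromatic edge. So Lemma~\ref{lem:damage} shows that $G$ is $(9k,4k)$-colourable, where $k=2n/9$ is independent of $G$. Combining blocks gives the same for every triangle-free hexagonal graph.

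Finally let $p$ be a demand, and put $p'=\lceil p/(4k)\rceil$. Then $\omega(G,p')\le\omega(G,p)/(4k)+2$. Consider the subgraph on which $p'$ is positive. With $9k$ new colours we can give $8k$ colours to each of its isolated vertices and $4k$ to each of its other vertices. Reducing $p'$ accordingly lowers $\omega(G,p')$ by $2$, or to $0$. After $\lceil\omega(G,p')/2\rceil$ rounds all demands are met, and at most $\frac98\omega(G,p)+14k$ colours have been used.
\end{proof}

\section{Hexagonal Graphs with Triangles}\label{sec:general}

To prove Theorem~\ref{thm:main2}, we meet part of the demand using the three lattice classes and split the rest into layers. Each layer is handled by the following lemma.

\begin{lemma}\label{lem:four}
Let $H$ be a hexagonal graph with a demand $b$ taking values in $\{1,2,3,4\}$. Call an edge \emph{light} if both ends have demand $1$, and \emph{heavy} otherwise. Suppose that
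\begin{enumerate}[(i)]
\item $b(u)+b(v)\le4$ for every edge $uv$,
\item no heavy edge lies in a triangle of $H$, and
\item at most one heavy edge is directed out of each vertex.
\end{enumerate}
Then $\chi(H,b)\le4$.
\end{lemma}
\begin{proof}
By (ii), a heavy edge entering a vertex and a heavy edge leaving it are collinear. So by (iii), each component formed by the heavy edges consists of at most three straight legs directed into a common centre. Such a tree is an induced subgraph of $T$.

Call a vertex a \emph{terminal} if it meets a light edge. By (ii), no internal vertex of a leg is a terminal, and neither is a centre with three legs. If a centre with two legs is a terminal, split its tree there. The heavy edges are now partitioned into trees, which we call \emph{pieces}. Each piece has at most three terminals, all of them leaves, and distinct pieces meet only in terminals.

If a piece has terminals on both sides of its bipartition, choose a terminal that is the only one on its side, and contract every edge of the piece except the edge at that terminal. Otherwise contract the whole piece. The resulting graph is planar. It has no loops, because every contracted set induces a tree in $H$. By the Four Colour Theorem~\cite{AH}, it has a proper $4$-colouring. Give each terminal the colour of its image. The light edges are now properly coloured.

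Within a piece, terminals on the same side have the same colour, and terminals on opposite sides have different colours. Order the four colours so that the terminals on one side, if any, have the first colour, and those on the other side have the last. Give each vertex $v$ the first $b(v)$ or the last $b(v)$ colours, according to its side. By (i), this is proper. Isolated vertices are coloured arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $t=2\lceil\omega(G,p)/8\rceil$, so that every clique has demand at most $4t$. Give each of the three classes its own ordered palette of $t$ colours.

The in-neighbours of a vertex $v$ all have the same class. Let $\mu(v)$ be their largest demand, or $0$ if there are none. The vertex $v$ takes the first $\min\{p(v),t\}$ colours of its own palette. It then takes as many as it needs from the last $\max\{t-\mu(v),0\}$ colours of the palette of the preceding class. Adjacent vertices receive disjoint sets.

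Let $r(v)$ be the remaining demand, and discard the vertices with $r(v)=0$. For the others,
\[
r(v)\le p(v)-t\qquad\text{and}\qquad r(v)\le p(v)+\mu(v)-2t\le2t.
\]
So $r$ sums to at most $2t$ on each edge, and to at most $t$ on each triangle.

Suppose that $v$ has two remaining out-neighbours $u$ and $u'$. Every in-neighbour of $v$ in $G$ forms a triangle with $v$ and one of $u,u'$. Hence $p(v)+\mu(v)+\min\{p(u),p(u')\}\le4t$, and so
\begin{equation}\label{eq:source}
r(v)+\min\{r(u),r(u')\}\le t.
\end{equation}

For $1\le i\le t/2$, let $b_i(v)$ count how many of the four numbers
\[
i<t+1-i<t+i<2t+1-i
\]
are at most $r(v)$. These quadruples partition $\{1,\dots,2t\}$, so $r=\sum_ib_i$.

We apply Lemma~\ref{lem:four} to the subgraph on which $b_i$ is positive. The first and fourth numbers sum to $2t+1$, as do the second and third, which gives (i). The first two sum to $t+1$. So if two vertices of this subgraph have $r(u)+r(v)\le t$, then $b_i(u)=b_i(v)=1$. This gives (ii), and together with~\eqref{eq:source} it gives (iii).

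Each $b_i$ therefore needs at most four colours, and we have used at most $3t+4\cdot t/2=5t$ colours in all.
\end{proof}

\section{Nine Disjoint Transversals: A Conjecture}\label{sec:conj}

The proof of Theorem~\ref{thm:main} produces $n$ sets of vertices, each meeting every odd cycle, with no vertex in more than $n/9$ of them. The large value of $n$ comes from the averaging in Section~\ref{sec:free}, and we know of no graph that requires it.

\begin{conjecture}
The vertices of every triangle-free hexagonal graph can be divided into nine sets, each of which meets every odd cycle.
\end{conjecture}

This would give Theorem~\ref{thm:main} with $k=2$. The case $k=1$ seems to need a further idea, since Lemma~\ref{lem:damage} spends two colours on each bipartite subgraph. For hexagonal graphs with triangles, the best possible ratio now lies between $9/8$ and $5/4$.

\end{document}
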